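\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\bT}{{\mathbf{T}}}
\newcommand{\bZ}{{\mathbf{Z}}}
\newcommand{\bC}{{\mathbf{C}}}
\newcommand{\bN}{{\mathbf{N}}}
\newcommand{\cX}{{\mathcal{X}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Syl}{\operatorname{Syl}}
\let\al=\alpha
\let\be=\beta
\let\la=\lambda

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\begin{document}

\title[Sylow subgroups and continuity of $p$-rationality]
{Linear characters of Sylow subgroups\\ and the continuity of $p$-rationality}
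\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Malle, Mart\'inez and Vallejo proved that the $2$-rationality levels above~$1$
of the odd-degree characters in a principal $2$-block form an interval. We give
a simpler proof, which builds the required characters from a linear character
of a Sylow subgroup and treats the groups of Lie type uniformly. Combined with
a theorem of Ruhstorfer and Schaeffer Fry, the argument also yields the
statement for odd primes, as conjectured by Hung.
\end{abstract}

\keywords{Character conductors, principal block, Sylow subgroups, semisimple
characters}
\subjclass[2020]{20C15, 20C20, 20C33}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $p$ a prime. The values of a character
$\chi\in\Irr(G)$ lie in some cyclotomic field $\QQ_n$. The least such $n$ is
the \emph{conductor} $c(\chi)$, and the exponent of $p$ in $c(\chi)$ is the
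\emph{$p$-rationality level}, or just the \emph{level}, of $\chi$. We write
$\Irr_{p'}(B_0(G))$ for the set of irreducible characters of degree prime
to~$p$ in the principal $p$-block of $G$.

Hung \cite{Hun24} predicted that no level between $2$ and the largest one is
skipped by the irreducible characters of $p'$-degree, and he proved this for
$p=2$. He also proposed the following block version, which would follow from
the Alperin--McKay--Navarro conjecture \cite[Conj.~B]{Nav04}.

\begin{conj}[Hung]   \label{conj:Hung}
 If some character in $\Irr_{p'}(B_0(G))$ has level $\al$, then every integer
 $\be$ with $2\le\be\le\al$ is the level of a character in
 $\Irr_{p'}(B_0(G))$.
\end{conj}

Our aim is a simpler proof of the main result of \cite{MMV}.

\begin{thmA}[Malle--Mart\'inez--Vallejo]
 For the prime $2$, every finite group satisfies Conjecture~\ref{conj:Hung}.
\end{thmA}

Like \cite{Hun24} and \cite{MMV}, we use the classification of finite simple
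groups and the theorem of Navarro--Tiep and Malle that identifies the
\emph{largest} level (Theorem~\ref{thm:top} below). From those two papers we
also take the induction on a minimal normal subgroup and the use of semisimple
characters labelled by powers of a $p$-central element.

The difference lies in what is passed to the simple group $S$. In \cite{MMV} it
is an irreducible character of $S$ of high level, which then has to be located
in Lusztig's parametrisation. We pass instead a \emph{linear} character of order
$p^{\be+1}$ of a Sylow subgroup of $S$, obtained by transfer. Its restriction to
a torus gives an element $t$ of the dual group, and the semisimple character of
$t^p$ has level $\be$. Taking the $p$th power also removes the difficulty caused
by disconnected centralisers. Membership in the principal block is tested
throughout by summing a character over the $p$-regular elements.

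As a result, the linear, unitary and $E_6$ families need no separate treatment,
and we use no tables of centralisers or of Sylow abelianisations in groups of
Lie type. We also dispense with Jordan decomposition, the rationality of
unipotent characters, Hung's computation of levels in Lusztig series, and the
block theorems of Alperin--Dade, Brou\'e--Michel, Enguehard and
Cabanes--Enguehard, all of which enter the argument in \cite{MMV}.

Only one lemma, on normalisers of tori, depends on the parity of $p$. Ruhstorfer
and Schaeffer Fry \cite[Cor.~B and~C]{RS} have extended to odd primes both
Theorem~\ref{thm:top} and Hung's result without blocks. The first of these
extensions lets us go further.

\begin{thmB}
 For every odd prime, every finite group satisfies Conjecture~\ref{conj:Hung}.
\end{thmB}

We know of no earlier proof of Theorem~B. It was reduced to a question on
simple groups in \cite{MMV}, and a reduction of the Alperin--McKay--Navarro
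conjecture itself is given in \cite{Che26}.
\medskip

Section~\ref{sec:prelim} contains the character theory that we need, and
Section~\ref{sec:reduction} the reduction to simple groups. The proof of
Theorem~A ends in Section~\ref{sec:simple}. It does not depend on \cite{RS} or
on Section~\ref{sec:odd}, where we prove the lemma on tori for odd primes.

\section{On levels and the principal block}   \label{sec:prelim}

For $P\in\Syl_p(G)$, define $e(G)$ by $\exp(P/P')=p^{e(G)}$.

\begin{thm}   \label{thm:top}
 Let $k\ge1$. Then $e(G)\le k$ if and only if all characters in
 $\Irr_{p'}(B_0(G))$ have level at most $k$.
\end{thm}

For $p=2$ this is due to Navarro--Tiep \cite{NT19} and Malle \cite{Mal19}. For
odd $p$ the proof was completed in \cite[Cor.~B]{RS}.

Let $G^0$ be the set of $p$-regular elements of $G$. For a virtual character
$\psi$ of $G$ put
$$f(\psi):=\sum_{g\in G^0}\psi(g).$$
This is a rational integer, since $G^0$ is permuted by the power maps prime
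to~$|G|$. If $\psi$ is a character of $H\le G$, then $f(\psi^G)=|G:H|f(\psi)$ by
Frobenius reciprocity. The following criterion is classical; see \cite{Mur94}
for its use with induced characters.

\begin{lem}   \label{lem:f}
 Let $\chi\in\Irr(G)$. Then $\chi$ lies in $B_0(G)$ if and only if
 $f(\chi)\ne0$, and $\chi\in\Irr_{p'}(B_0(G))$ if and only if $p\nmid f(\chi)$.
\end{lem}

\begin{proof}
Characters in different blocks are orthogonal on $G^0$ \cite[Ch.~3]{Nav98}, so
$f$ vanishes outside $B_0(G)$. If $\chi$ lies in $B_0(G)$, we evaluate the
central characters of $\chi$ and $1_G$ on the sum of the elements of $G^0$ and
find that $f(\chi)/\chi(1)$ is an integer congruent to $|G^0|$ modulo $p$.
Finally, the conjugation action of $P\in\Syl_p(G)$ gives
$|G^0|\equiv|\bC_G(P)^0|=|\bC_G(P):\bZ(P)|\not\equiv0\pmod p$.
\end{proof}

The next lemma is \cite[Lemma~4.3]{Hun24} with $f$ in the role of the degree.

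\begin{lem}   \label{lem:up}
 Let $N\unlhd G$ be perfect and $P\in\Syl_p(G)$. If
 $\theta\in\Irr_{p'}(B_0(N))$ is $P$-invariant of level $\be\ge2$, then some
 character in $\Irr_{p'}(B_0(G))$ has level $\be$.
\end{lem}

\begin{proof}
For $1\le k\le\be$ let $\Gamma_k=\Gal(\QQ_{|G|}/\QQ_{p^k|G|_{p'}})$. This is a
$p$-group, and it fixes exactly the characters of level at most $k$.

As $N$ is perfect, $\theta$ has a unique extension $\hat\theta$ to $PN$ with
trivial determinant \cite[Cor.~6.2]{Nav18}. By uniqueness, $\hat\theta$ is
$\Gamma_\be$-invariant. Since $(PN)^0=N^0$, the integer
$f(\hat\theta^G)=|G:PN|f(\theta)$ is prime to $p$. Now $f$ is constant on Galois
orbits, so $\hat\theta^G$ has a $\Gamma_\be$-invariant irreducible constituent
$\chi$ with $p\nmid f(\chi)$. Thus $\chi\in\Irr_{p'}(B_0(G))$.

If $\Gamma_{\be-1}$ fixed $\chi$, it would permute the $G$-conjugates of
$\theta$. Their number divides $\chi(1)$, so it would fix one of them. But they
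all have level $\be$. Hence $\chi$ has level $\be$.
\end{proof}

\section{A reduction theorem by transfer}   \label{sec:reduction}

Here is the statement on simple groups that we shall prove.

\begin{prop}   \label{prop:simple}
 Let $S$ be a non-abelian simple group, let $Q\le\Aut(S)$ be a $p$-group with
 $Q\cap S\in\Syl_p(S)$, and let $\be\ge2$. If $Q\cap S$ has a $Q$-invariant
 linear character $\la$ of order $p^{\be+1}$, then $\Irr_{p'}(B_0(S))$ contains
 a $Q$-invariant character of level~$\be$.
\end{prop}

\begin{thm}   \label{thm:reduction}
 Suppose that Proposition~\ref{prop:simple} is true for the prime $p$. Then for
 every finite group $G$ and every $2\le\be\le e(G)$, some character in
 $\Irr_{p'}(B_0(G))$ has level $\be$. In particular, Conjecture~\ref{conj:Hung}
 is true for $p$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:top}, the second assertion follows from the first, and in
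proving the first we may assume $\be<e(G)$. So $P\in\Syl_p(G)$ has a linear
character $\la$ of order $p^{\be+1}$. Let $N$ be a minimal normal subgroup of
$G$. As $\Irr(B_0(G/N))\subseteq\Irr(B_0(G))$, induction on $|G|$ allows us to
assume $e(G/N)<\be$. Then $\la^p$ is non-trivial on $P\cap N$. Hence $N$ is not
elementary abelian, and so it is a direct product of non-abelian simple groups.

We claim that even $\mu:=\la^{p^\be}$ is non-trivial on $P\cap N$. Let
$v:PN\to P/P'$ be the transfer. Since $N$ is perfect, $\la\circ v$ is a linear
character of $PN/N$, and therefore $\mu\circ v=(\la\circ v)^{p^\be}=1$. If $\mu$
were trivial on $P\cap N$, it would extend to a linear character $\tilde\mu$ of
$PN$ of order $p$, and then $\mu\circ v=\tilde\mu^{|PN:P|}\ne1$. This proves the
claim.

So $\la_{P\cap S}$ has order $p^{\be+1}$ for some simple factor $S$ of $N$.
Proposition~\ref{prop:simple}, applied to the image of $\bN_P(S)$ in $\Aut(S)$,
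gives an $\bN_P(S)$-invariant $\eta\in\Irr_{p'}(B_0(S))$ of level~$\be$. Let
$\theta\in\Irr(N)$ have component $\eta^x$ on $S^x$ for $x\in P$, and trivial
component on the remaining factors. Then $\theta$ is well defined, $P$-invariant
and of level $\be$. Moreover $p\nmid f(\theta)$, because $f$ is multiplicative
on direct products. Now apply Lemmas~\ref{lem:f} and~\ref{lem:up}.
\end{proof}

\section{On simple groups and the proof of Theorem A}   \label{sec:simple}

Let $S$, $Q$, $\la$ and $\be$ be as in Proposition~\ref{prop:simple}, so that
$e(S)\ge3$. This excludes the alternating groups and the groups of Lie type in
characteristic $p$, whose Sylow $p$-subgroups are generated by elements of order
at most $p^2$. It excludes the sporadic groups and the Tits group by
Theorem~\ref{thm:top}, as their characters of $p'$-degree have level at most~$2$
\cite{Atl}. For $p=2$ it also excludes the Ree groups ${}^2G_2$, whose Sylow
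$2$-subgroups are elementary abelian.

Thus $S=G/\bZ(G)$ with $G=\bG^F$, where $\bG$ is a simply connected simple
algebraic group over $\overline{\FF}_r$, $r\ne p$, and $F$ is a Steinberg
endomorphism. Let $P$ be the Sylow $p$-subgroup of $G$ above $Q\cap S$, and
inflate $\la$ to $P$.

We recall some standard facts, see \cite[Ch.~11--14]{DM91} or
\cite[Ch.~2]{GM20}. A \emph{pair} $(\bT,\theta)$ consists of an $F$-stable
maximal torus $\bT$ and a linear character $\theta$ of $T=\bT^F$. Let $\bG^*$ be
dual to $\bG$, with finite group $G^*$, so $|G^*|=|G|$. Duality identifies
$\Irr(T)$ with a finite torus $T^*\le G^*$ and, compatibly, $\bN_G(\bT)/T$ with
$\bN_{G^*}(\bT^*)/T^*$. It matches the $G$-classes of pairs $(\bT,\theta)$ with
the $G^*$-classes of pairs $(\bT^*,s)$, $s\in T^*$. For fixed $s$, let $\cX(s)$
be the set of $G$-classes obtained as $\bT^*$ varies. The Deligne--Lusztig
characters $R_\bT(\theta)$ have the following properties.
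\begin{enumerate}[\rm(1)]
 \item They are orthogonal for non-conjugate pairs. Galois automorphisms $\tau$
  act by $R_\bT(\theta)^\tau=R_\bT(\theta^\tau)$, and all constituents of
  $R_\bT(\theta)$ lie over $\theta_{\bZ(G)}$.
 \item If the values of a class function $\varphi$ depend only on semisimple
  parts, then
  $\langle R_\bT(\theta),\varphi\rangle=\langle\theta,\varphi_T\rangle$.
 \item If $\bC_{G^*}(s)\le\bC_{\bG^*}(s)^\circ$, then $\cX(s)$ is a full
  geometric conjugacy class, and
  $$\Delta_s:=\sum_{(\bT,\theta)\in\cX(s)}
    \frac{R_\bT(\theta)}{\langle R_\bT(\theta),R_\bT(\theta)\rangle}$$
  is, up to sign, an irreducible character of degree
  $|G^*:\bC_{G^*}(s)|_{r'}$, the \emph{semisimple character} of $s$.
\end{enumerate}
Every automorphism of $S$ comes from a bijective endomorphism of $\bG$ commuting
with $F$, unique up to powers of $F$ \cite[\S2.5]{GLS}. So $Q$ acts on $G$ and
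on the pairs, respecting geometric conjugacy and the map
$(\bT,\theta)\mapsto R_\bT(\theta)$. A $Q$-stable torus $\bT$ is normalised
by~$P$, whence $P\cap\bT\in\Syl_p(T)$.

\begin{lem}   \label{lem:torus}
 There is a maximal torus $\bT$, stable under $F$ and $Q$, such that
 \begin{enumerate}[\rm(a)]
  \item $e(P/(P\cap\bT))\le1$, and
  \item $P=(P\cap\bT)U$ for some subgroup $U$ with $e(U)\le2$.
 \end{enumerate}
\end{lem}

\begin{proof}[Proof for $p=2$]
We use the setting of \cite[\S3]{MS16}. Start with the standard Frobenius map
$F$ over $\FF_q$ and a maximally split torus $\bT$ with Weyl group $W$. The usual
lifts $n_\al$ of the simple reflections are permuted by $F$. By Tits
\cite{Tit66} they satisfy the braid relations, so reduced expressions define
lifts $n_w$ of all $w\in W$, and they generate a group $V$ such that $V\cap\bT$
has exponent at most $2$. Conjugation by $n_{w_0}$, for $w_0$ the longest
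element, also permutes the $n_\al$. If $q\equiv3\pmod4$, we compose $F$ with this
conjugation; by the Lang--Steinberg theorem this does not change $(\bG,F)$ up to
isomorphism.

In both cases $F$ permutes the $n_\al$ by a symmetry of the Dynkin diagram. Hence
$W^F$ is a Weyl group, and $n_w$ is $F$-fixed for $w\in W^F$, so that
$\bN_G(\bT)=TV^F$.

The torus $\bT$ is the centraliser of a Sylow $d$-torus, where $d$ is the order
of $q$ modulo~$4$ \cite[Lemma~3.2]{MS16}. These centralisers form a single
$G$-class, of odd length \cite[Thms~25.11 and~25.19]{MT11}. So the $2$-group $Q$
fixes one of them, which we may take to be $\bT$. Since Weyl groups have rational
characters, Theorem~\ref{thm:top} gives $e(W^F)\le1$, which is~(a). By Sylow's
theorem in $TV^F$ we have $P=(P\cap\bT)U$ with $U$ conjugate to a Sylow
$2$-subgroup of $V^F$. As $U\cap\bT$ has exponent at most $2$, (a) implies
$e(U)\le2$.
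\end{proof}

The rest of the argument is the same for all primes.

\begin{proof}[Proof of Proposition~\ref{prop:simple}]
Take $\bT$ and $U$ from Lemma~\ref{lem:torus}. Since $\la$ has order
$p^{\be+1}\ge p^3$ and $\la_U$ has order at most $p^2$, the restriction
$\la_{P\cap\bT}$ has order $p^{\be+1}$. Let $\theta\in\Irr(T)$ be its extension
that is trivial on the $p'$-part of $T$. Then $Q$ fixes $(\bT,\theta)$, and
$\theta$ is trivial on $\bZ(G)$.

Let $t\in T^*$ correspond to $\theta$, and put $s=t^p$, an element of order
$p^\be$. As $PT/T$ fixes $\theta$, duality shows that $t$ is centralised by a
subgroup $P^*\le\bN_{G^*}(\bT^*)$ of order $|P|$ with
$P^*/(P^*\cap\bT^*)\cong P/(P\cap\bT)$. In particular, $P^*\in\Syl_p(G^*)$.
\medskip

\noindent
\textit{Step 1: We have $\bC_{G^*}(s)\le\bC_{\bG^*}(s)^\circ$.}

For semisimple $x\in\bG^*$ and $g\in\bC_{\bG^*}(x)$ put
$\kappa_x(g)=[\hat g,\hat x]$, where hats denote lifts to the simply connected
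cover of $\bG^*$. Then $\kappa_x$ is a homomorphism into the centre of that
cover, and $\kappa_{x^k}(g)=\kappa_x(g)^k$. Its kernel is
$\bC_{\bG^*}(x)^\circ$, since the centraliser of $\hat x$ is connected by
Steinberg's theorem \cite[Thm~14.16]{MT11}. In particular $\kappa_t$ is trivial
on $\bT^*$, so $\kappa_t(P^*)$ has exponent at most $p$ by
Lemma~\ref{lem:torus}(a). The image of $\kappa_s$ is a $p$-group, and therefore
$$\kappa_s(\bC_{G^*}(s))=\kappa_s(P^*)=\kappa_t(P^*)^p=1.$$

\noindent
\textit{Step 2: The semisimple character $\chi=\pm\Delta_s$ is $Q$-invariant and
lies in $\Irr_{p'}(B_0(S))$.}

By Step~1 and (3), $\chi$ is irreducible. Its degree is prime to $p$ as $P^*$
centralises $s$. Since $Q$ fixes $(\bT,\theta^p)$, it stabilises $\cX(s)$ and so
fixes $\chi$. By (1) we have $\langle\Delta_s,R_\bT(\theta^p)\rangle=1$, so
$\chi$ is trivial on $\bZ(G)$.

For every $(\bT_1,\theta_1)\in\cX(s)$ the character $\theta_1$ has order
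$p^\be$. Thus (2), applied to the characteristic function of $G^0$, gives
$$f(R_{\bT_1}(\theta_1))=|G:T_1|\,|T_1|_{p'}>0.$$
Hence $f(\Delta_s)>0$. Viewing $\chi$ as a character of $S$ only divides
$f(\chi)$ by $|\bZ(G)|_{p'}$, so $\chi$ lies in $B_0(S)$ by Lemma~\ref{lem:f}.
(For groups with connected centre, the membership of such characters in the
principal block goes back to Hiss \cite{His90}.)
\medskip

\noindent
\textit{Step 3: The level of $\chi$ is $\be$.}

By (1), the values of $\chi$ lie in $\QQ_{p^\be}$. Suppose they lie in
$\QQ_{p^{\be-1}}$, and put $k=1+p^{\be-1}$. Then $\Delta_s$ is fixed by the
Galois automorphism raising $p^\be$th roots of unity to their $k$th power. By
(1), $\cX(s)$ meets $\cX(s^k)$, so $s$ and $s^k$ are $G^*$-conjugate. But
$s\mapsto s^k$ is an automorphism of $\langle s\rangle$ of order $p$, whereas
$\bC_{G^*}(s)$ has index prime to $p$ in $G^*$. This is a contradiction.
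\end{proof}

Together with Theorem~\ref{thm:reduction}, this proves Theorem~A.

\section{On odd primes and Theorem B}   \label{sec:odd}

For Theorem~B it only remains to prove Lemma~\ref{lem:torus} when $p$ is odd. We
first apply a counting method of Isaacs and Navarro, described in
\cite[\S4]{HS}.

\begin{lem}   \label{lem:rational}
 If every $p$-element $x$ of a finite group $C$ is conjugate to $x^{1+p}$, then
 $e(C)\le1$.
\end{lem}

\begin{proof}
Let $D\in\Syl_p(C)$, let $\Lambda$ be the set of linear characters of $D$ of
order $p^2$, and suppose that $\nu\in\Lambda$. Let $m$ be the number of
constituents of $\psi=(\nu^C)_D$ in $\Lambda$, counted with multiplicity. The
Galois automorphism raising $p$-power roots of unity to their $(1+p)$th power
fixes $\psi$ and has orbits of length $p$ on $\Lambda$. So $p\mid m$.

By Mackey's formula, $\psi$ is a sum of $|\bN_C(D):D|$ conjugates of $\nu$ and of
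characters induced from maximal subgroups $M$ of $D$. Multiplication by
$\Irr(D/M)$ fixes any character induced from $M$ and acts freely on $\Lambda$.
Thus $m\equiv|\bN_C(D):D|\not\equiv0\pmod p$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:torus} for odd $p$]
By Steinberg's theorem, $\bG$ has $|G|_r^2$ maximal tori that are $F$-stable
\cite[\S25.1]{MT11}. So $Q$ fixes one of them, say $\bT$, with Weyl group $W$.
Then $P/(P\cap\bT)$ is a Sylow $p$-subgroup of $W^F$.

(a) In types $B_2$, $G_2$, $F_4$ and $D_4$ the Sylow $p$-subgroups of $W$ are
elementary abelian, and we are done. In the other types $F$ acts on the character
lattice of $\bT$ as $qc$, with $q$ a power of $r$ and $c$ in the automorphism
group $A$ of the root system. Here $A$ is $W$, $W\times\{\pm1\}$ or, in type
$D_n$, the group $W(B_n)$. So $A$ has rational characters and $|A:W|\le2$. We
have $W^F\cong\bC_W(c)$ and $|T|=\det(q-c)$.

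The $p'$-part $c_1$ of $c$ lies in $Wc$, and so belongs in the same way to an
$F$-stable maximal torus $\bT_1$. Passing from $c$ to $c_1$ replaces each
cyclotomic factor $\Phi_{kp^i}$ ($p\nmid k$, $i\ge1$) of the characteristic
polynomial by a positive power of $\Phi_k$. As $p$ is odd, $\Phi_{kp^i}(q)$ is
not divisible by $p^2$, and it is divisible by $p$ only if $\Phi_k(q)$ is. Hence
$|T|_p\le|T_1|_p$. Also $\bC_W(c)\le\bC_W(c_1)$, so
$$|G|_p=|T|_p\,|\bC_W(c)|_p\le|T_1|_p\,|\bC_W(c_1)|_p\le|G|_p.$$
Therefore $\bC_W(c)$ contains a Sylow $p$-subgroup of $C:=\bC_A(c_1)$. If
$x\in C$ is a $p$-element, then $xc_1$ and $x^{1+p}c_1$ generate the same cyclic
group and so are conjugate in $A$. A conjugating element centralises $c_1$ and
sends $x$ to $x^{1+p}$. Now Lemma~\ref{lem:rational} gives~(a).

(b) Let $V$ be the Tits group, as in Section~\ref{sec:simple}. By the
Lang--Steinberg theorem we may assume that $\bT$ is the standard torus and that
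$F$ is the standard endomorphism composed with conjugation by an element of $V$.
Then $V$ is $F$-stable. Write the torsion group $\bT$ as $\bT_p\times\bT_{p'}$.
Since $V\cap\bT\le\bT_{p'}$, we have $\bN_\bG(\bT)/\bT_{p'}=\bT_p\rtimes W$ with
both factors $F$-stable. So $P$ embeds in $\bT_p^F\rtimes W^F$ as a subgroup
containing $\bT_p^F=P\cap\bT$. Hence $P\cap\bT$ has a complement $U$ in $P$, and
$e(U)\le1$ by~(a).
\end{proof}

Proposition~\ref{prop:simple} now holds for all primes, and Theorem~B follows
from Theorem~\ref{thm:reduction}.

\end{document}
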